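\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qp}{\mathbb{Q}_p}\newcommand{\Zp}{\mathbb{Z}_p}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\dia}[1]{{\langle#1\rangle}}
\newcommand{\G}{\mathcal{G}}\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathcal{R}}\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}\newcommand{\bA}{\mathbf{A}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\fq}{\mathrm{fq}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem*{criterion}{Criterion}
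\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Logarithmic Companion Forms and the Splitting of Exceptional Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f=\sum a_nq^n$ be a normalized cuspidal eigenform of type $(p,\epsilon)$ for $\Gamma_1(N)$, with coefficients in a finite field $E$ whose characteristic $p$ does not divide $N$. We suppose throughout that $f$ is \emph{exceptional}, that is, $a_p^2=\epsilon(p)$. In this introduction we also suppose that the Galois representation $\rho_f$ is absolutely irreducible. Its restriction to a decomposition group at $p$ is
$$\rho_{f,p}=\lambda(a_p)\otimes\begin{pmatrix}1&c\\0&1\end{pmatrix},$$
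where $\lambda(a)$ is the unramified character with Frobenius value $a$. By local class field theory $c$ is a homomorphism $\Qp^*\to E$, well defined up to a scalar. The representation $\rho_{f,p}$ is split exactly when $c=0$.

The companion form theorem of Gross \cite{Gr} was extended to exceptional forms with $p>2$ by Coleman and Voloch \cite{CV}. It says that $c$ is unramified if and only if $f$ has a companion of weight one, but it does not separate an unramified $c$ from $c=0$. McMurdy \cite[Thm.~6.1]{Mc} gave a criterion for $c=0$ in terms of two inner products. He assumed that $p>2$ and that the local Hecke algebra $H_m$ of $f$ in weight two is $\Zp$. Buzzard \cite{Bu} and Wiese \cite{Wi} showed that $\rho_{f,p}$ is split if and only if $H_m$ is not Gorenstein, assuming for $p=2$ that the expected weight one form exists. Calegari and Geraghty \cite{CG} measured this failure exactly for odd $p$ and minimal level. In particular, for odd $p$ every split form lies outside the hypothesis $H_m=\Zp$. These later results require the whole algebra $H_m$, and they do not identify $c$ when it is ramified.

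Our goal is to read $c$ off from the coefficients of $f$ alone, for every $p$ and with no hypothesis on $H_m$. For $n\in\Zp^*$ put
$$\ord(p^in)=i,\qquad \fq(p^in)=\frac{n^{p-1}-1}{p}\pmod p.$$
Both are homomorphisms $\Qp^*\to E$. For any linear combination $\delta$ of them we set $f_\delta=\sum\delta(n)a_nq^n$.

\begin{criterion}
The homomorphism $c$ is a linear combination of $\ord$ and $\fq$. If $\delta$ is a nonzero combination of these, then $f_\delta$ is a generalized modular function in the sense of Katz if and only if $c$ is a multiple of $\delta$. Hence $\rho_{f,p}$ is split if and only if both $f_\ord$ and $f_\fq$ are modular.
\end{criterion}

The case $\delta=\ord$ corresponds to the companion form theorem, since $f+f_\ord$ is the expansion of the expected weight one form. The other directions supply a second, logarithmic companion, and together they determine $\rho_{f,p}$ up to isomorphism. The criterion can be stated classically. For $p\geq5$, for instance, $\rho_{f,p}$ is split if and only if
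$$\sum\ord(n)a_nq^n\qquad\text{and}\qquad\sum\fq(n)a_nq^n+4f\sum\sigma_{p-2}(n)q^n$$
are modular forms (mod $p$) of weight $2p-1$ on $\Gamma_1(N)$. See Corollary \ref{modp}.

The main theorem, Theorem \ref{main}, is the corresponding criterion modulo an arbitrary power of a uniformizer, and it does not require $\rho_f$ to be irreducible. For odd $p$ it applies to every eigenform of weight at least two which lifts $f$. For $p=2$ we prove it only for lifts of weight two and level $N$, which suffices for the criterion above. Companion forms modulo $p^n$ were previously obtained by modularity lifting, under hypotheses on the image, in \cite{AM}. For characteristic zero see \cite{BE} and \cite{Ho}. Logarithms are also known to occur as coefficients of generalized eigenforms of weight one \cite{DLR,BD}. Since $f_\delta$ is an infinitesimal twist of $f$, the criterion for odd $p$ and minimal level should also be accessible by the deformation theory of \cite{CG}.

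Our proof uses no modularity lifting. Like \cite{Gr}, \cite{CV} and \cite{Mc} it studies the Serre--Tate invariant of the $p$-divisible group attached to $f$. The inner product formulas of \cite{CV} and \cite{C1} compute the logarithmic derivative and the logarithm of this invariant. We compute the invariant itself, over the whole Hecke algebra, from the monodromy of two explicit $q$-series on the Igusa tower. The main local tools are the norm operator and the operator $(1-\varphi/p)\log$ of Coleman \cite{C2}.

\section{$\rho_F$ and the Tate Module of $G$}

From now on $\rho_f$ may be reducible. We take $N>4$, since a form of smaller level can be stabilized at an auxiliary prime. Fix embeddings of $\Qbar$ in $\mathbb{C}$ and $\Qbar_p$, and a generator of $\Zp(1)$. Let $\G_p=\Gal(\Qbar_p/\Qp)$ and let $\chi$ be the $p$-adic cyclotomic character. We identify $\G_p^{ab}$ with the profinite completion of $\Qp^*$ so that $p$ is an arithmetic Frobenius and $\chi(p^in)=n^{-1}$ for $n\in\Zp^*$. Unmarked tensor products are over $\Zp$.

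For odd $p$ fix $r\geq1$ and let $X=X_1(Np^r)$. For $p=2$ let $r=1$ and $X=X_1(N)$. We use the model over $\Q$ whose functions have rational $q$-expansions, and we put $\zeta=e^{2\pi i/p^r}$. The cuspidal weight two Hecke algebra of $X$ has a maximal ideal $m$ modulo which $T_l$ (or $U_l$) is $a_l$, $\dia d_N$ is $\epsilon(d)$, and $\dia d_p$ is $d^{-1}$ \cite{Gr}. Let $H=H_r$ be its completion at $m$.

For odd $p$ put $\alpha=U_p$. For $p=2$ put $\dia d_p=1$, and let $\alpha\in H$ be the unit root of $x^2-T_2x+2\dia2_N$. In both cases set $\beta=\dia p_N/\alpha$ and
$$\bF=\sum\bA_nq^n\in H[[q]],\qquad \bA_{p^in}=\alpha^iT_n\quad(p\nmid n).$$
Define a character $\psi:\Qp^*\to H^*$ by
$$\psi(p)=\beta/\alpha,\qquad\psi(n)=n^{-1}\dia n_p^{-1}\quad(n\in\Zp^*).$$
Because $f$ is exceptional, $\psi\equiv1\pmod m$.

Let $M'=H^1(X_{\Qbar},\Zp(1))_m$, with the Hecke operators acting as they do on differentials, and let $M=\Hom(M',\Zp(1))$. For $r=1$ the modules $M$ and $M'$ are the Tate modules of the groups $G$ and $G'$ of \cite{Mc}. Let $I$ be the Igusa component through the cusp $\infty$ in the geometric special fibre of the Katz--Mazur model of $X$ over $\Zp[\zeta]$. It is the component on whose differentials $U_p$ induces the Cartier operator. Let $I'$ be its image under the Atkin--Lehner automorphism at $p$. When $p=2$, both $I$ and $I'$ mean the whole special fibre.

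We need the following known facts. For $r=1$ they are \cite[Props.~12.8, 12.9]{Gr} and their proofs. In general they are due to Hida \cite{Hi}, Mazur and Wiles \cite{MW} and Ohta \cite{Oh}. The integral statements for all odd $p$ are collected in \cite[\S1.2]{Ca}, which applies because $\dia{\ }_p$ is nontrivial on $\mu_{p-1}$.

\begin{theorem}\label{known}
1. There is an exact sequence $0\to M'^0\to M'\to M'^e\to0$ of $H[\G_p]$-modules which are free over $\Zp$. In the dual sequence $0\to M^0\to M\to M^e\to0$, the module $M^0$ is free of rank one over $H$. The group $\G_p$ acts on $M^0$ by $\chi\lambda(\alpha)^{-1}$ and on $M^e$ by $\chi\lambda(\alpha)^{-1}\psi^{-1}$.

2. Reduction identifies $M'^e$ with a $\Zp$-direct summand of the Tate module of $\mathrm{Pic}^0(I)(\Fpbar)$.

3. The coverings classified by $M'^0$ come from \'etale coverings of the geometric special fibre. Restriction identifies $M'^0$ with a $\Zp$-direct summand of $H^1(I',\Zp)(1)$.

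4. For odd $p$, the inverse limits over $r$ of $H$, $M^0$, $M$ and $M^e$ are finite and free over $\Zp[[1+p\Zp]]$. Their coinvariants under $1+p^r\Zp$ are the objects of level $Np^r$.
\end{theorem}

Write $H_\infty$ and $M_\infty$ for these limits, or for $H$ and $M$ when $p=2$. We fix a generator $z$ of $M^0_\infty$. It identifies $M^0=\Hom(M'^e,\Zp(1))$ with $H$ at every level.

\begin{definition}
Let $\mathcal O$ be the ring of integers in a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field containing $E$. For odd $p$, a \emph{lift} of $f$ is a normalized cuspidal eigenform $F=\sum A_nq^n$ over $\mathcal O$, of any weight $k\geq2$ and any level $Np^s$ with $s\geq1$, such that $F\equiv f\pmod\varpi$. For $p=2$ it is the ordinary stabilization of an eigenform of weight two and level $N$ which reduces to $f$.
\end{definition}

Lifts always exist (see \cite[Prop.~9.3]{Gr}). By \cite{Hi}, a lift defines a continuous homomorphism $H_\infty\to\mathcal O$ taking $\bF$ to $F$. If $F$ has character $\epsilon_N\epsilon_p$, then $\psi(p)$ specializes to $\epsilon_N(p)/A_p^2$, and $\psi(n)$ to $n^{1-k}\epsilon_p(n)^{-1}$ for $n\in\Zp^*$. Let $M_F$ be the quotient of $M_\infty\otimes_{H_\infty}\mathcal O$ by its torsion, with the Galois action twisted by the character $\mathrm{Frob}_l\mapsto\dia l_N\dia l_p$.

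\begin{theorem}\label{lattice}
$M_F$ is a lattice in the representation $\rho_F$ attached to $F$. It has a basis, beginning with the image of $z$, in which $\G_p$ acts by
$$\rho_{F,p}=\lambda(A_p)\otimes\begin{pmatrix}\psi&c\\0&1\end{pmatrix}.$$
\end{theorem}

\begin{proof}
Let $H_{\mathcal O}$ and $M_{\mathcal O}$ be the base changes of $H_\infty$ and $M_\infty$ along $\Zp[[1+p\Zp]]\to\mathcal O$, or along $\Zp\to\mathcal O$ if $p=2$. They are finite and free over $\mathcal O$, and $H_{\mathcal O}z$ is an $\mathcal O$-direct summand of $M_{\mathcal O}$. The kernel of $H_{\mathcal O}\to\mathcal O$ is a minimal prime, so it is killed by some $h\notin\varpi H_{\mathcal O}$. Multiplication by $h$ on $M_{\mathcal O}$ factors through $M_F$, and $hz\notin\varpi M_{\mathcal O}$. Hence $z$ is part of a basis of $M_F$.

The group $\G_p$ acts on $\mathcal Oz$ by $\lambda(A_p)\psi$ and on $M_F/\mathcal Oz$ by $\lambda(A_p)$. Since $\rho_F$ is absolutely irreducible \cite{Ri}, the Eichler--Shimura relation and \cite{BLR} show that $M_F[1/p]$ is a sum of copies of $\rho_F$. The character $\lambda(A_p)\psi$ occurs just once, because $\psi\neq1$. So there is only one copy.
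\end{proof}

When $\rho_f$ is absolutely irreducible, $M_F$ is the only stable lattice up to scaling, and $c$ reduces to the homomorphism of the introduction. We say that $\rho_{F,p}$ is \emph{split modulo $\varpi^j$} if the line spanned by $z$ in $M_F/\varpi^j$ has a $\G_p$-stable complement. Equivalently, $c$ is a coboundary modulo $\varpi^j$.

\section{Splitting Invariants $c\wedge\delta$ and $F_\delta$}

It is convenient to regard $\psi$ as taking values in the local ring
$$\Lambda=\Zp[(1+p\Zp)/(1+p^r\Zp)][[\eta]].$$
Here $\dia{\ }_p$ is the tautological character on $1+p\Zp$ and $d\mapsto d^{-1}$ on $\mu_{p-1}$, and $\psi(p)=(1-\eta)^{-1}$. This makes $H$ a $\Lambda$-algebra. Put $\gamma=1+p$ and $\xi=\psi(\gamma)-1$. No character of the finite group above kills $\xi$, so $\xi,\eta$ is a regular sequence.

For $n\in\Zp^*$ define
$$d_1(p^in)=\frac{\psi(n)-1}{\xi},\qquad d_2(p^in)=\psi(n)\,\frac{\psi(p)^i-1}{\eta}.$$
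These are continuous $\Lambda$-valued functions on $\G_p$, compatible as $r$ varies. Indeed, for odd $p$ we have $\psi(n)=(1+\xi)^a$ when $n\in\mu_{p-1}\gamma^a$, and for $p=2$ we have $d_1(n)=3(n-1)/2n$. It follows that
\begin{equation}\label{d}
\psi-1=\xi d_1+\eta d_2,\qquad d_1\equiv-\fq,\quad d_2\equiv\ord\pmod{m_\Lambda}.
\end{equation}

\begin{definition}
Let $A$ be a $\Lambda$-algebra. A function $\delta$ with values in $A$ is \emph{admissible} if $\delta=sd_1+td_2$ for some $s,t\in A$ with $\eta s=\xi t$. For two $A$-valued functions on $\G_p$ we write
$$(c\wedge\delta)(g,g')=c(g)\delta(g')-c(g')\delta(g).$$
\end{definition}

If $\delta$ is admissible then $(\psi-1)\wedge\delta=0$ by (\ref{d}). Thus for a cocycle $c$, the function $c\wedge\delta$ depends only on the class of $c$ in $H^1(\G_p,A(\psi))$. This is our invariant on the Galois side. On the modular side, for $A=\mathcal O/\varpi^j$, we put
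$$F_\delta=\sum\delta(n)A_nq^n\in A[[q]].$$

\begin{note}
For odd $p$ and finite $A$, the admissible functions are just the continuous cocycles $\Qp^*\to A(\psi)$. For every $p$, those with values in $E$ are the combinations of $\fq$ and $\ord$. The function $\psi-1$ is always admissible, and $F+F_{\psi-1}$ is the usual candidate for a companion of $F$ in weight $2-k$.
\end{note}

Let $\V\subset\Zp[[q]]$ be Katz's ring of generalized $p$-adic modular functions of tame level $\Gamma_1(N)$, holomorphic at the cusps. We call a series in $A[[q]]$ \emph{modular} if it lies in $\V\otimes A$. We use the following standard properties \cite{Ka,Go}.
\begin{itemize}
\item $\V$ is $p$-adically complete and $\Zp[[q]]/\V$ is torsion free.
\item $\V$ contains every form on $\Gamma_1(Np^s)$ with coefficients in $\Zp$. It is stable under $\theta=q\,d/dq$ and under the substitution $V:q\mapsto q^p$.
\item $\V\otimes\Fpbar$ is the ring of functions on the Igusa tower over the ordinary locus. It is a normal domain, and the tower is totally ramified at the supersingular points.
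\end{itemize}
By Mahler's theorem, multiplying the $n$th coefficient by a continuous function of $n\in\Zp$ preserves $\V$. Therefore $\bF$ and $\bD=\sum_{p\nmid n}d_1(n)\bA_nq^n$ belong to $\V\otimes H$. Define two series in $qH[[q]]$ by
$$\Phi_1=(1-\beta V)^{-1}\bF,\qquad\Phi_2=(1-\beta V)^{-1}\bD.$$
For admissible $\delta=sd_1+td_2$ we then have
\begin{equation}\label{Fdelta}
F_\delta=t(\Phi_1-F)+s\Phi_2\quad\text{in }A[[q]].
\end{equation}
To see this, note that the coefficient of $q^{p^in}$ on the right, for $p\nmid n$, is $A_{p^in}$ times $td_2(p^i)+s\psi(p)^id_1(n)$. This factor differs from $\delta(p^in)$ by $(\eta s-\xi t)d_1(n)d_2(p^i)=0$.

\section{Computing Cocycles from Units}

Let $W=W(\Fpbar)$, with Frobenius $\sigma$, and let $L=W[\zeta][1/p]$. Its absolute Galois group $\G_L$ is a normal subgroup of $\G_p$ on which $\psi=\chi$. A Serre--Tate invariant is a unit of $L$, and we must recover from it a cocycle on all of $\G_p$. For $H=\Zp$ this is the role of the theorem of Coleman proved in \cite[Thm.~4.1]{Mc}. Here we construct two universal units and find the cocycles which they define.

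Let $S$ be a $p$-adically complete ring without $p$-torsion, equipped with a lift $\varphi$ of Frobenius. Let $U(S)$ be the group of elements of $S\otimes\Zp[\zeta]$ which are $1$ modulo $\zeta-1$. Let $B$ be a $\Lambda$-algebra which is finite and free over $\Zp$. We write groups such as $U(S)\otimes B$ additively. For $t\in(\Z/p^r\Z)^*$ let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$, and put
$$g_i=\sum_t\dia t_p(\zeta^{tp^i}-1),\qquad\mathcal D=\sum_{i=0}^{r-1}p^{-i}g_i\varphi^i.$$

\begin{lemma}\label{units}
There are $B$-linear maps $\e_1,\e_2:S\otimes B\to U(S)\otimes B$, functorial in $(S,\varphi)$ and in $B$, such that

1. $\sigma_t\e_i(h)=\dia t_p^{-1}\e_i(h)$,

2. $\xi\,\e_1(h)=\e_2(h-\varphi h)$,

3. $\log\e_1(h)=\mathcal D(h-\varphi h)$ and $\log\e_2(h)=\xi\,\mathcal D(h)$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $S[[Z]]$ by $\varphi(1+Z)=(1+Z)^p$. Then $\mathcal L(u)=p^{-1}\log(u^p/\varphi u)$ is a homomorphism from $1+ZS[[Z]]$ to $ZS[[Z]]$, and
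$$\mathcal L(1+hZ^n)\equiv(h-p^{n-1}\varphi h)Z^n\pmod{Z^{n+1}}.$$
For $n\geq2$ the map $1-p^{n-1}\varphi$ is bijective on $S$. Write $[\gamma]Z=(1+Z)^\gamma-1$. For $h\in S$ there are therefore unique series $u_1\equiv1+hZ$ and $u_2\equiv1\pmod{Z^2}$ with
$$\mathcal L(u_1)=(h-\varphi h)Z,\qquad\mathcal L(u_2)=h(\gamma^{-1}[\gamma]Z-Z).$$
They depend $\Zp$-linearly on $h$. Set $\e_i(h)=\sum_tu_i(\zeta^t-1)\otimes\dia t_p$ and extend $B$-linearly. Part 1 is clear.

By uniqueness, $u_1([\gamma]Z)^{1/\gamma}/u_1(Z)$ is the series $u_2$ attached to $h-\varphi h$. Thus $(\gamma^{-1}\sigma_\gamma-1)\e_1(h)=\e_2(h-\varphi h)$, which gives part 2. Finally, iterating the identity $\log u=\mathcal L(u)+p^{-1}\log\varphi u$ gives
$$\log u(\zeta^t-1)=\sum_{i<r}p^{-i}(\varphi^i\mathcal L(u))(\zeta^t-1).$$
Multiplying by $\dia t_p$ and summing over $t$ proves part 3.
\end{proof}

Choose $\Omega_0\in W[[\eta]]^*$ with $\sigma\Omega_0=(1-\eta)\Omega_0$.

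\begin{theorem}\label{cocycles}
There are cocycles $c_1,c_2:\G_p\to\Lambda(\psi)$ and a unit $\nu\in\Lambda^*$ with the following properties.

1. For every $B$, restriction $H^1(\G_p,B(\psi))\to H^1(\G_L,B(1))$ is injective, and it takes $c_i$ to the Kummer class of $\e_i(\Omega_0)$.

2. If $\delta=sd_1+td_2$ is admissible, then $sc_1-tc_2=\nu\delta$.
\end{theorem}

\begin{proof}
The field $L$ contains only finitely many $p$-power roots of unity, so the inverse system $H^0(\G_L,(B/p^j)(1))$ is essentially zero. By inflation and restriction, $H^1(\G_p,B(\psi))$ is isomorphic to the $\G_p$-invariants of $H^1(\G_L,B(\psi))$. The class of $\e_i(\Omega_0)$ is invariant, because $\sigma_t$ multiplies this unit by $\dia t_p^{-1}$ and $\sigma$ multiplies it by $\psi(p)^{-1}$. Now $\Lambda$ is an inverse limit of quotients of the form $B$, and $\G_p$ has finite cohomology on finite modules. Passing to the limit gives cocycles $c_1,c_2$ satisfying part 1.

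By Lemma \ref{units} we have $\xi\e_1(\Omega_0)=\eta\e_2(\Omega_0)$. Hence $\xi c_1-\eta c_2=\nu(\psi-1)$ for some $\nu\in\Lambda$. By (\ref{d}) this reads $\xi(c_1-\nu d_1)=\eta(c_2+\nu d_2)$. As $\xi,\eta$ is a regular sequence, there is a function $y$ with
$$c_1=\nu d_1+\eta y,\qquad c_2=-\nu d_2+\xi y.$$
This gives the identity in part 2. To show that $\nu$ is a unit, it is enough to show that $c_2\not\equiv0\pmod{m_\Lambda}$.

Take for $B$ the augmentation quotient $\Zp$ of $\Lambda$, in which $\eta=0$. Then $\Omega_0$ lies in $\Zp^*$, and $\e_2(\Omega_0)$ is a unit of $K=\Qp(\zeta_p)$, where $\zeta_p=\zeta^{p^{r-1}}$. Its Kummer class is the restriction of $c_2$ to $K$, since the two agree over $L$. In $B$ we have $g_i=0$ for $i<r-1$, so
$$\log\e_2(\Omega_0)=\xi\,\Omega_0\sum_{t=1}^{p-1}\dia t_p(\zeta_p^t-1).$$
The sum is $1-\zeta_p$ modulo $(1-\zeta_p)^2$, so this logarithm has valuation $p$ in $K$. Every unit of $K$ is a root of unity times an element congruent to $1$ modulo $(1-\zeta_p)^2$. The logarithm of its $p$th power therefore has valuation at least $p+1$. Thus $\e_2(\Omega_0)$ is not a $p$th power in $K$, and $c_2\not\equiv0$.
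\end{proof}

\section{A Formula for the Serre--Tate Invariant}

Twist $M$ so that $\G_p$ acts trivially on $M^e$. The extension of Theorem \ref{known} then has a connecting homomorphism
$$\partial:M^e\to H^1(\G_p,H(\psi)),$$
whose restriction to $\G_L$ is the Serre--Tate pairing. In this section we compute $\partial$ from the monodromy of $\Phi_1$ and $\Phi_2$.

Let $\R$ and $\mathcal E$ be the $p$-adic completions of $(\V\otimes W)_{(p)}$ and $W((q))$. They are discrete valuation rings with uniformizer $p$, and $\R\subset\mathcal E$. The residue field $\kappa$ of $\R$ is the function field of the Igusa tower. Every modular function of level $Np^s$ over $\overline L$ lies in $\R\otimes_W\overline L$, being a ratio of two forms. Let $\Rt\subset\Et$ be the completed maximal unramified extensions, and let $\Pi=\Gal(\kappa^{sep}/\kappa)$, which acts on $\Rt$. The Frobenius lift $\varphi=\sigma V$ extends uniquely to these rings, and on $\Rt$ it commutes with $\Pi$.

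\begin{lemma}\label{periods}
1. The field $\Rt\otimes_W\overline L$ is algebraically closed in $\Et\otimes_W\overline L$.

2. $\Phi_i$ lies in $\Rt\otimes H$. For $\tau\in\Pi$, the difference $\tau\Phi_i-\Phi_i$ lies in $W\otimes H$ and is fixed by $\beta\sigma$.
\end{lemma}

\begin{proof}
The field $\kappa$ is separable algebraic over the function field of the $j$-line, and $dj/dq\neq0$. So $\kappa^{sep}$ is algebraically closed in $\Fpbar((q))^{sep}$. For $L'/L$ finite, a finite extension of $\Rt\otimes_WL'$ inside $\Et\otimes_WL'$ therefore has ramification index and residue degree one. This proves part 1.

Choose a unit $e\in W\otimes H$ with $\beta\sigma e=e$. Then
$$(1-\varphi)(e^{-1}\Phi_i)=e^{-1}(1-\beta V)\Phi_i\in\R\otimes H.$$
By Artin--Schreier theory, $1-\varphi$ is surjective on $\Rt$ and has kernel $\Zp$ on $\Et$. Hence $\Phi_i\in\Rt\otimes H$ and $\tau\Phi_i-\Phi_i\in He$.
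\end{proof}

Next we attach $q$-expansions to cohomology classes. Let $\U$ be the union of the groups $1+q\mathcal O_{L'}[[q]]$ over finite extensions $L'/L$, and let $\widehat\U$ be its $p$-adic completion. A class $P\in H^1(X_1(Np^s)_{\overline L},\Zp(1))$ is represented modulo $p^j$ by a function whose divisor is divisible by $p^j$. The integral model is smooth at the reduction of $\infty$, with coordinate $q$. Its local ring there is factorial, so the function may be chosen in $\U$. In this way $P$ has a well defined expansion $P(q)\in\widehat\U$.

Write $P|g$ for the pull-back of $P$ by a matrix $g$, and $VP=P|\mat p001$. For odd $p$ choose integers $x,y$ with $p^rx-Ny=1$ and $p\mid x$. The matrix $w=\mat{p^rx}{y}{Np^r}{p^r}$ gives an automorphism of $X$ over $L$ which exchanges $I$ and $I'$. For $P\in M'$ define
$$\begin{array}{lll}
P_\infty=P,&P_0=P|w&\text{if $p$ is odd},\\[2pt]
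P_\infty=P-V\beta P,\quad&P_0=VP-2\alpha^{-1}P\quad&\text{if }p=2.
\end{array}$$
Both maps commute with $\G_L$. An \'etale covering of the special fibre splits over a residue disc, so $P_\infty(q)$ and $P_0(q)$ are trivial for $P\in M'^0$. The two expansions therefore define elements
$$\bP_\infty,\ \bP_0\in\Hom(M'^e,\widehat\U)=\widehat\U\otimes H.$$
Under this identification, replacing $P$ by $hP$ becomes multiplication by $h\in H$.

\begin{lemma}\label{infty}
$\bP_\infty$ comes from the element of $(1+qW[[q]])\otimes H$ with logarithm $\Omega\sum\bA_nq^n/n$, for a unit $\Omega\in W\otimes H$ satisfying $\sigma\Omega=\alpha\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the norm operator on $\U$, given by $(\mathcal Nu)(q^p)=\prod_{\omega^p=1}u(\omega q)$. It carries $P_\infty(q)$ to $(\alpha P)_\infty(q)$. For odd $p$ this is the definition of $U_p$. For $p=2$ it follows from $T_2=\mathcal N+V\dia2_N$, $\mathcal NV=2$ and $T_2=\alpha+2\beta$.

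By the theory of the Artin--Hasse exponential, each $u\in\U$ has the same reduction as a unique series
$$[u]=\exp\Big(\sum b_nq^n/n\Big),\qquad b_n\in W,\quad b_{pn}=\sigma b_n.$$
The operator $\mathcal N$ replaces $b_n$ by $b_{pn}$, so the homomorphism $u\mapsto[u]$ commutes with $\mathcal N$. Suppose $u$ is defined over $L'$ and is $1$ modulo the $i$th power of the maximal ideal, with $i\geq1$. Then $\mathcal Nu$ is $1$ modulo the next power, since $\sum_\omega h(\omega q)$ is divisible by $p$ for any integral series $h$. Hence a large power of $\mathcal N$ takes $u/[u]$ to a $p^j$th power. But $\alpha$ permutes the finite set $M'/p^j$. So $u/[u]$ is already a $p^j$th power whenever $u$ represents some $P_\infty(q)$ modulo $p^j$. Letting $j$ grow, we find
$$P_\infty(q)=\exp\Big(\sum b_n(P)q^n/n\Big),\qquad b_n\in\Hom(M'^e,W)=W\otimes H.$$

The Hecke operators prime to $p$ act on the logarithmic derivative $\sum b_nq^n$ by the usual formulas in weight two, and $b_{pn}=\sigma b_n=\alpha b_n$. Thus $b_n=\Omega\bA_n$ with $\Omega=b_1$. Modulo $p$, the series $\sum b_n(P)q^n\,dq/q$ is the logarithmic differential of the reduction of $P$ on $I$. (For $p=2$ the term $V\beta P$ contributes nothing.) The map $d\log$ is injective on $\mathrm{Pic}^0(I)(\Fpbar)[p]\otimes\Fpbar$ \cite{Se}. By part 2 of Theorem \ref{known}, the $b_n$ therefore span $\Fpbar\otimes H$, so $\Omega$ is a unit.
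\end{proof}

\begin{lemma}\label{zero}
For some $\Omega'\in H^*\Omega$, the element $\bP_0$ is the image of
$$\mathbf u=\e_1(\Omega'\Phi_1)+\e_2(\Omega'\Phi_2)\in U(W[[q]])\otimes H.$$
\end{lemma}

\begin{proof}
We first show that $(1-\beta V)\bP_0$ is a unit of $H$ times
$$\Sigma=\sum_{t\in(\Z/p^r\Z)^*}\dia t_p\big(\bP_\infty(\zeta^tq)-\bP_\infty(q)\big).$$
If $p=2$ then $(1-\beta V)\bP_0=(V-2\alpha^{-1})\bP_\infty$. By Lemma \ref{infty} this has logarithm $-2\alpha^{-1}\Omega\sum_{2\nmid n}\bA_nq^n/n$, and so it equals $\alpha^{-1}\Sigma$.

If $p$ is odd we start from $(\alpha^rP)|w=\sum_{i\bmod p^r}P|\mat1i0{p^r}w$. The terms with $p\mid i$ add up to $(\alpha^{r-1}P)|\mat100pw$. We have
$$\begin{pmatrix}1&0\\0&p\end{pmatrix}w=\begin{pmatrix}p^{r-1}x-Ny&xy-xy/p\\Np^r(1-p)&p^{r+1}x-Ny\end{pmatrix}w\begin{pmatrix}p&0\\0&1\end{pmatrix}.$$
The first matrix on the right lies in $\Gamma_0(Np^r)$ and acts as $\dia p_N$. For $p\nmid i$, choose $t$ with $t(x+iN)\equiv y\pmod{p^r}$. Then
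$$\begin{pmatrix}1&i\\0&p^r\end{pmatrix}w=\begin{pmatrix}x+iN&*\\Np^r&p^r-Nt\end{pmatrix}\begin{pmatrix}p^r&t\\0&p^r\end{pmatrix}.$$
Again the first matrix on the right lies in $\Gamma_0(Np^r)$, and it acts as $\dia p_N^r\dia{-Nt}_p$. As $i$ runs through the units modulo $p^r$, so does $t$. Taking expansions and dividing by $\alpha^r$, we obtain
$$(1-\beta V)\bP_0=\beta^r\dia{-N}_p\sum_t\dia t_p\bP_\infty(\zeta^tq).$$
The last sum is $\Sigma$, because $\sum_t\dia t_p=0$.

Now for any $p$ we compute the logarithm of $\Sigma$ from Lemma \ref{infty}. Grouping the terms according to the power of $p$ which divides $n$ gives
$$\log\Sigma=\mathcal D\Big(\Omega\sum_{p\nmid n}\psi(n)\bA_nq^n\Big)=\mathcal D\big((1-\varphi)(\Omega\bF)+\xi\,\Omega\bD\big).$$
A series with constant term $1$ is determined by its logarithm, so Lemma \ref{units} shows that $\Sigma=\e_1(\Omega\bF)+\e_2(\Omega\bD)$. The substitution $V$ commutes with $\varphi$, and hence with $\e_1$ and $\e_2$. Finally $1-\beta V$ is bijective on $\U\otimes H$, by a $q$-adically convergent geometric series, and so also on $\widehat\U\otimes H$. The lemma follows.
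\end{proof}

For $\tau\in\Pi$ define
$$\pi_i(\tau)=\Omega'\Omega_0^{-1}(\tau\Phi_i-\Phi_i)\qquad(i=1,2).$$
These elements of $W\otimes H$ are fixed by $\sigma$, so they lie in $H$.

\begin{theorem}\label{formula}
There is a surjective homomorphism $\tau\mapsto[\tau]$ from $\Pi$ to $M^e$ such that
$$\partial[\tau]=\pi_1(\tau)c_1+\pi_2(\tau)c_2\quad\text{in }H^1(\G_p,H(\psi)).$$
\end{theorem}

\begin{proof}
By Lemma \ref{periods} and the functoriality of the $\e_i$, the element $\mathbf u$ lies in $U(\Rt)\otimes H$, and
$$Q(\tau):=\tau\mathbf u-\mathbf u=\pi_1(\tau)\e_1(\Omega_0)+\pi_2(\tau)\e_2(\Omega_0)\in U(W)\otimes H.$$
Let $P\in M'$, and let $u\in U(\Rt)$ be the value of $\mathbf u$ at $P$. Represent $P_0$ modulo $p^j$ by a modular function $u_j\in\U$. By Lemma \ref{zero} we have $u_j=uv_j^{p^j}$ with $v_j\in\U$. By Lemma \ref{periods}, $v_j$ lies in $\Rt\otimes_W\overline L$. The groups $\Pi$ and $\G_L$ act on this field through its two factors, so their actions commute. Moreover $\Pi$ fixes $u_j$ and $\G_L$ fixes $u$.

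If $P\in M'^0$ then $u=1$, and we put $[\tau](P)=(\tau v_j/v_j)_j\in\Zp(1)$. This is the monodromy along $I$ of the \'etale covering defined by $P_0$. It defines $[\tau]\in\Hom(M'^0,\Zp(1))=M^e$. Suppose that $P\notin pM'^0$. Then the covering of degree $p$ is nontrivial over $I$, by part 3 of Theorem \ref{known}. (For $p=2$ we use that $P_0\equiv VP\pmod2$, and that $V$ is purely inseparable on the special fibre.) It stays nontrivial over $\kappa$, because the Igusa tower is totally ramified at the supersingular points. Thus $\Pi$ maps onto $M^e/p$, and hence onto $M^e$.

For general $P$, the element $r_j=\tau v_j/v_j$ is a $p^j$th root of $Q(\tau)(P)^{-1}$, so it lies in $\overline L$. If $g\in\G_L$ then $gP-P\in M'^0$, and $(gP-P)_0$ is represented by $(gv_j/v_j)^{p^j}$. Since $g$ and $\tau$ commute,
$$[\tau](gP-P)=(gr_j/r_j)_j.$$
As a function of $g$, this is a Kummer cocycle for $Q(\tau)(P)^{-1}$. On the other hand, if $\tilde\tau\in M$ lifts $[\tau]$, then
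$$(g\tilde\tau-\tilde\tau)(P)=(\chi(g)-1)\tilde\tau(P)-[\tau](gP-P).$$
So the restriction of $\partial[\tau]$ to $\G_L$ is the Kummer class of $Q(\tau)$. The formula now follows from part 1 of Theorem \ref{cocycles}.
\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{main}
Let $f$ be exceptional, let $F$ be a lift of $f$, and let $A=\mathcal O/\varpi^j$ with $j\geq1$. Let $c$ be the cocycle of Theorem \ref{lattice}.

1. For every admissible $\delta$ with values in $A$, the series $F_\delta=\sum\delta(n)A_nq^n$ is modular if and only if $c\wedge\delta=0$.

2. $\rho_{F,p}$ is split modulo $\varpi^j$ if and only if $F_\delta$ is modular for every admissible $\delta$ with values in $A$.
\end{theorem}

\begin{proof}
Choose $r$ so that $H_\infty\to A$ factors through $H=H_r$. The map $M\to M_F/\varpi^j$ respects the filtrations. On $M^0$ it is the given map $H\to A$, and on $M^e$ it is a map to $A$ whose image generates the unit ideal. Let $\pi_0(\tau)\in A$ be the image of $[\tau]$. By Theorem \ref{formula}, $\pi_0(\tau)$ is a unit for some $\tau$, and for all $\tau$ we have
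\begin{equation}\label{class}
\pi_0(\tau)\,c=\pi_1(\tau)c_1+\pi_2(\tau)c_2\quad\text{in }H^1(\G_p,A(\psi)).
\end{equation}

Let $\delta=sd_1+td_2$ be admissible. Since $\nu\delta=sc_1-tc_2$, we obtain
\begin{equation}\label{wedge}
\nu\,\pi_0(\tau)\;c\wedge\delta=-\big(t\pi_1(\tau)+s\pi_2(\tau)\big)\,c_1\wedge c_2.
\end{equation}
By Theorem \ref{cocycles} and (\ref{d}), $c_1\wedge c_2$ reduces to $\nu^2\,\fq\wedge\ord$ modulo $m_\Lambda$, so one of its values is a unit. By (\ref{Fdelta}), the factor $t\pi_1(\tau)+s\pi_2(\tau)$ is a unit times $\tau F_\delta-F_\delta$. Hence $c\wedge\delta=0$ if and only if $\Pi$ fixes $F_\delta$, that is, if and only if $F_\delta\in\R\otimes A$.

This certainly holds when $F_\delta$ is modular. Conversely suppose $F_\delta\in\R\otimes A$, and choose $d\geq1$ with $\beta^d=1$ in $A$. The series $(1-\beta\varphi)F_\delta$ is modular by (\ref{Fdelta}), and therefore so is $(1-\varphi^d)F_\delta$. Because $\V\otimes\Fpbar$ is normal, $1-\varphi^d$ is injective on $\kappa/(\V\otimes\Fpbar)$. By induction on the length it is injective on $(\R\otimes A)/(\V\otimes W\otimes A)$. Thus $F_\delta$ lies in $\V\otimes W\otimes A$. Its coefficients are in $A$, so it lies in $\V\otimes A$. This proves part 1.

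If $c$ is a coboundary then every $c\wedge\delta$ vanishes, and every $F_\delta$ is modular. Conversely, suppose that every $F_\delta$ is modular, and fix $\tau$ with $\pi_0(\tau)$ a unit. By (\ref{wedge}), the vector $(\pi_1(\tau),\pi_2(\tau))\in A^2$ is orthogonal to every $(t,s)$ which is orthogonal to $(\xi,-\eta)$. Since $A$ is self-injective, it is a multiple of $(\xi,-\eta)$. By (\ref{class}), $c$ is then cohomologous to a multiple of $\xi c_1-\eta c_2=\nu(\psi-1)$, which is a coboundary.
\end{proof}

We now take $j=1$ and express the result in terms of classical forms. For odd $p$, let $1+p\mathcal A$ be the expansion of a form of weight $p-1$ on $\Gamma_1(N)$ over $\Zp$ which lifts the Hasse invariant. For $p\geq5$ we may use $E_{p-1}$, and then $\mathcal A\equiv-2\sum\sigma_{p-2}(n)q^n\pmod p$. For $p=2$ put $\mathcal A=0$.

\begin{corollary}\label{modp}
Let $p$ be any prime, and let $f$ be exceptional with $\rho_f$ absolutely irreducible. Then $c\in E\,\fq+E\,\ord$. For nonzero $\delta=s\,\fq+t\,\ord$ the following are equivalent:

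1) $c$ is a multiple of $\delta$.

2) $f_\delta$ is modular.

3) $f_\delta-2s\mathcal Af$ is a modular form of weight $2p-1$ on $\Gamma_1(N)$ over $E$.

\noindent In particular, $\rho_{f,p}$ is split if and only if $f_\ord$ and $f_\fq-2\mathcal Af$ are both modular forms of weight $2p-1$ on $\Gamma_1(N)$.
\end{corollary}

\begin{proof}
Choose any lift of $f$. The first assertion follows from (\ref{class}), since $c_1$ and $c_2$ reduce to multiples of $\fq$ and $\ord$. Conditions 1 and 2 are equivalent by Theorem \ref{main}, and 3 implies 2 because $\mathcal A\in\V$. It remains to deduce 3 when $h=f_\delta$ is modular.

Recall that each $a\in\Zp^*$ gives a ring automorphism $[a]$ of $\V$ which is $a^k$ on forms of weight $k$ and level $N$. It commutes with $V$ and with the Hecke operators, and $[a]\theta=a^2\theta[a]$. The elements of $\V\otimes E$ on which every $[a]$ acts as $a^p$ are the forms of level $N$ whose weight is $p$ modulo $p-1$ \cite{Ka,Go}.

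Let $\tilde f$ be a cusp form of weight $p$ and level $N$ over $W(E)$ which reduces to $f$. Then $(1-a_pV)h-ta_pVf$ is $s$ times the reduction of $p^{-1}\theta^{2p-2}(\theta^{p-1}-1)\tilde f$. Applying $[a]$, we see that
$$C=[a]h-a^p\big(h+2s\,\fq(a)f\big)$$
is killed by $1-a_pV$, and so is a constant.

We claim that $C=0$. For every $i\geq1$ there is a prime $l\equiv1\pmod{Np^i}$ with $a_l\neq2$. Otherwise $\rho_f$ would be unipotent on a normal subgroup with abelian quotient, contrary to absolute irreducibility. For large $i$ we have $\delta(l)=0$ and $[l]h=h$, so $T_lh=a_lh$ and $T_lC=a_lC$. But $T_l$ acts on constants as $2$, and the claim follows.

For odd $p$ we have $[a]\mathcal A\equiv\mathcal A+\fq(a)\pmod p$. So for every $p$ the series $h'=h-2s\mathcal Af$ is a form of level $N$, of some weight congruent to $p$ modulo $p-1$. Let $U$ be the operator $\sum b_nq^n\mapsto\sum b_{pn}q^n$. Then $(U-a_p)h=ta_pf$. For odd $p$, the series $(U-a_p)(\mathcal Af)$ is the reduction of
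$$p^{-1}\Big(T_p\big((1+p\mathcal A)\tilde f\big)-(1+p\mathcal A)T_p\tilde f\Big),$$
because $T_p\equiv U\pmod{p^2}$ in weight at least $3$. Hence $(U-a_p)h'$ is a form of weight $2p-1$. If $h'$ has filtration $k'$, the identity $VU=1-\theta^{p-1}$ shows that $Uh'$ has filtration at most $(k'+p^2-1)/p$. This is less than $k'$ when $k'>p+1$. Therefore $k'\leq2p-1$.
\end{proof}

\begin{remark}
To compare with \cite{Mc}, let $p$ be odd and $r=1$. The Serre--Tate invariant $Q=Q(\tau)$ satisfies
$$Q\equiv1+\pi_1\Omega_0(1-\zeta)\pmod{(1-\zeta)^2},\qquad\log Q=g_0\Omega_0(\eta\pi_1+\xi\pi_2).$$
If $H=\Zp$ then $p\mid\eta$, and the congruences for $d\log Q$ and $\log Q$ in the proof of \cite[Thm.~6.1]{Mc} say together that $\pi_1\equiv\pi_2\equiv0\pmod p$. The vanishing of the two inner products there is thus the modularity of $f_\ord$ and $f_\fq$. For general $H$ the term $\eta\pi_1$ cannot be neglected.
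\end{remark}

\begin{remark}
For an example with $p=2$, take the curve $y^2+xy+y=x^3-x^2$ of conductor $53$. Its newform reduces to the exceptional form $f=q+q^2+q^3+q^4+\cdots$. The discriminant is $-53$, so $c$ cuts out $\Q_2(\sqrt3)$ and equals $\fq+\ord$. By Corollary \ref{modp}, the series $f_\fq+f_\ord=q^2+q^3+\cdots$ is modular, although neither summand is.
\end{remark}

\end{document}
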